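\documentclass{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
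\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\btau}{\bm{\tau}}

\begin{document}

\title[Random Fano hypersurfaces in small adelic balls]
{Rational points on random Fano hypersurfaces\\
in small adelic balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Matsuzawa and Suzuki for the average
number of rational points of a Fano hypersurface in a small adelic ball.
All local conditions are absorbed into one lattice, and one inequality for its
successive minima gives the uniformity in the ball. We also give a short proof
of their formula for the number of hypersurfaces that meet the ball. Both
formulas are obtained in at least the original range, with smaller error terms.
\end{abstract}

\maketitle
\tableofcontents

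%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $V\subset\PP^n_\Q$ be a Fano hypersurface. One would like to know how the
rational points of $V$ are spread among its adelic points. This is mostly out of
reach for an individual $V$, but much can be said on average.
Le Boudec \cite{LB} proved an averaged form of Manin's conjecture.
Browning, Le Boudec and Sawin \cite{BLS} established the Hasse principle for
almost all $V$, apart from the case of cubic surfaces, which was recently treated
by Browning and Zanoli \cite{BZ}. Matsuzawa and Suzuki \cite{MS} found the average
number of rational points in an adelic ball, uniformly in its center and radii.
Our purpose is to give simpler proofs of the two main theorems of \cite{MS}.
We begin with the objects to be counted.

\begin{definition}
Put $N\coloneqq\binom{n+d}{d}$. Let $\nu(\bx)$ be the vector of the $N$ monomials of
degree $d$ in $\bx=(x_0,\dots,x_n)$, and let
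$f_\ba(\bx)\coloneqq\langle\ba,\nu(\bx)\rangle$ be the form with coefficient
vector $\ba$. We write $\V_{d,n}(A)$ for the set of hypersurfaces $f_\ba=0$ in
$\PP^n_\Q$, where $\ba\in\Z^N$ is primitive and has Euclidean norm $\|\ba\|\le A$.
\end{definition}

\begin{definition}
For a place $p\le\infty$ of $\Q$, the distance on $\PP^n(\Q_p)$ is
\[
d_p([\bx],[\by])\coloneqq\frac{\|\bx\wedge\by\|_p}{\|\bx\|_p\|\by\|_p},
\]
with maximum norms for $p<\infty$ and Euclidean norms for $p=\infty$.
Take centers $\xi_p\in\PP^n(\Q_p)$ and radii $\sigma_p\in(0,1]$, where
$\sigma_p=p^{-e_p}$ for $p<\infty$, with integers $e_p\ge0$ almost all zero.
Let $D_p$ be the ball $\{\eta\in\PP^n(\Q_p)\mid d_p(\eta,\xi_p)\le\sigma_p\}$, and put
\[
q\coloneqq\prod_{p<\infty}p^{e_p},\qquad \q\coloneqq q/\sigma_\infty .
\]
With the height $H([\bx])\coloneqq\|\bx\|^{n+1-d}$ for primitive $\bx\in\Z^{n+1}$, set
\[
N_V(B;\xi,\sigma)\coloneqq
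\#\{x\in V(\Q)\mid H(x)\le B,\ x\in D_p\text{ for all }p\le\infty\}.
\]
\end{definition}

Here is the main result. The remaining notation is explained in
Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $n\ge d\ge2$ and $(n,d)\ne(2,2)$. Put $X\coloneqq B^{1/(n+1-d)}$, and suppose that
$B\ge\q^n$ and $A\ge\max(\q,X^{1/n})$. Then
\[
\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)=\widetilde C A^{N-1}B\,(1+\mathcal R),
\]
where
\begin{equation}\label{eq:R}
\mathcal R\ll\biggl(\frac{\q}{A}+\frac{\q^n}{B}+\frac{\q}{X}+\frac{X^{1/n}}{A}
+\frac{X^{d+1}}{A^{2n+1}}+\frac{\q^{n-1}X^d}{A^{2n-1}}\biggr)(\log 2B)^5
\end{equation}
and
\[
\widetilde C\coloneqq\frac{V_{N-1}}{4\zeta(N-1)}\,
\frac{\varphi(q)}{J_{n+1}(q)\zeta(n+1)}\,\mathfrak W,
\qquad
\mathfrak W\coloneqq\int_{\cC\cap\cB(1)}\frac{\mathrm d\bx}{\|\nu(\bx)\|}.
\]
Moreover $\widetilde C\asymp\q^{-n}\varphi(q)/q$.
The implicit constants depend only on $d,n$.
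\end{theorem}

\begin{remark}
In \cite[Theorem~1.4]{MS} the hypotheses are $B\ge\q^n$ and
\[
A\ge\max\bigl(\q,\ X^{\frac{d+1}{2n+1}},\ \q^{\frac{n-1}{2n-1}}X^{\frac{d}{2n-1}}\bigr),
\]
and the conclusion is
\[
\mathcal R\ll_\varepsilon\bigl(\q A^{-1}+\q B^{-\frac1n}+A^{-1}X^{\frac{d+1}{2n+1}}
+\q^{n-1}A^{-(2n-1)}X^d\bigr)B^\varepsilon .
\]
This follows from Theorem~\ref{thm:main}, which applies since
$\frac1n\le\frac{d+1}{2n+1}$. Indeed, the second and third terms of \eqref{eq:R}
are at most $\q B^{-1/n}$, and the fourth and fifth are at most
$A^{-1}X^{(d+1)/(2n+1)}$. Since the last two terms of \eqref{eq:R} are at most
$\q/A$ when $A\ge X$, we also recover the finer estimate \cite[Theorem~8.3]{MS}.
\end{remark}

The second theorem concerns the set $\V^{\loc}_{d,n}(A;\xi,\sigma)$ of those
$V\in\V_{d,n}(A)$ for which $V(\Q_p)$ meets $D_p$ for every $p\le\infty$.

\begin{definition}
For $p<\infty$, let $W_p$ be the set of primitive $\ba\in\Z_p^N$ such that $f_\ba$ has
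a zero in $D_p$. Let $W_\infty$ be the set of $\ba\in\R^N$ with $\|\ba\|\le1$ such
that $f_\ba$ has a zero in $D_\infty$. These sets are compact, and their densities are
\[
\rho_p\coloneqq\frac{\mu_p(W_p)}{1-p^{-N}},\qquad
\rho_\infty\coloneqq\frac{\vol W_\infty}{V_N}.
\]
\end{definition}

\begin{theorem}\label{thm:loc}
Let $n\ge3$ and $d\ge2$. For $A\ge2\q$ we have
\[
\#\V^{\loc}_{d,n}(A;\xi,\sigma)
=\frac{V_N\prod_{p\le\infty}\rho_p}{2\zeta(N)}A^N
\biggl(1+O\biggl(\frac{1}{(\log(A/\q))^2}\biggr)\biggr),
\]
and $\prod_{p\le\infty}\rho_p\asymp1/\q$. The implicit constants depend only on $d,n$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.7]{MS}, which is proved in \cite[Section~11]{MS} for
the same pairs $(n,d)$. There a further lower bound on $A$ is assumed, and the
relative error is $O(1/(\log T\log\log T)+T^{-1}\log\log3A)$ with $T=A/\q$.
The existence of the density for $\q=1$ goes back to Poonen and
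Voloch \cite[Theorem~3.6]{PV}.
\end{remark}

Let us explain where the simplification lies. As in \cite{LB,MS}, we prove
Theorem~\ref{thm:main} by counting the hypersurfaces through each rational point.
By an argument of \cite[Lemma~3.15]{BLS}, this count is accurate unless the point
lies on a line of small height. The difficulty is to show that few points
\emph{of the ball} lie on such lines. In \cite[Sections~4--7]{MS} the local conditions
are carried through every count. This requires volume estimates for sections and
projections of cones, an induction on the rank to handle the residue classes, and a
count of flags of sublattices sorted by chains of divisors of $q$ and by their
angles with $\xi_\infty$.

We remove the local conditions at the outset by passing from $\Z^{n+1}$ to another
lattice $L$. It has determinant $\q^n$, and its successive minima are at most $\q$,
so that
\[
\lambda_1(L)\cdots\lambda_j(L)\gg\q^{j-1}.
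\]
Our main observation is that a line of height $\Delta$ through a point of the ball
gives a rank two sublattice of $L$ of determinant $O(\q\Delta)$, and that we can afford
to count \emph{all} such sublattices. The displayed inequality suffices for this
(Lemma~\ref{lem:key}) and also for the main term (Lemma~\ref{lem:sum}).
None of the three steps listed above is needed, nor is the Barroero--Widmer counting
theorem used in \cite{MS}. The only substantial result quoted in the proof of
Theorem~\ref{thm:main} is Minkowski's second theorem.

The ingredients of $L$ are familiar. Its finite part is a lattice of the kind used by
Browning and Heath-Brown \cite[Section~4]{BHB}. Its real part is the diagonal rescaling
that is standard in Diophantine approximation; see for instance Huang and
de Saxc\'e \cite{HS}. Together they amount to a twisted height in the sense of Roy
and Thunder \cite{RT}. For $\q=1$, Lemma~\ref{lem:key} follows from
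\cite[Lemmas~3.15 and~3.20]{BLS}. In general it takes the place of
\cite[Lemma~7.9]{MS}, and we split the final error term at the same indices as
\cite[Section~8]{MS}.

For Theorem~\ref{thm:loc} we keep the plan of \cite{PV,MS}, which rests on the
Lang--Weil estimate and Ekedahl's sieve. The proof is shorter because a coarse
$p$-adic boundary estimate is enough, a sign change replaces Newton's method over
$\R$, and primitivity is treated as a local condition. The error term improves because
the reducible forms have codimension at least three.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and conventions}\label{sec:notation}

We always assume $n\ge3$ and $d\ge2$, which holds in both theorems.
In Sections~\ref{sec:sum} and~\ref{sec:main} we also assume $d\le n$.
Implicit constants depend at most on $d,n$, and all lattices have rank at most $N$.

We write $\mu$ and $\varphi$ for the functions of M\"obius and Euler, and
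$J_k(q)\coloneqq q^k\prod_{p\mid q}(1-p^{-k})$. The Haar probability measure on
$\Z_p^N$ is $\mu_p$. In a Euclidean space, $\cB(R)$ is the closed ball of radius $R$
about the origin, and $V_k$ is the volume of $\cB(1)$ in dimension $k$.
We use $\|\nu(\bx)\|\asymp\|\bx\|^d$ without comment.

Fix coordinate vectors $\bxi_p$ of $\xi_p$ with $\|\bxi_p\|_p=1$, and fix
$\bc\in\Z^{n+1}$ with $\bc\equiv\bxi_p\pmod{p^{e_p}}$ for all $p\mid q$.
The cone over $D_\infty$ is
\[
\cC\coloneqq\{\bx\in\R^{n+1}\mid\|\bx\wedge\bxi_\infty\|\le\sigma_\infty\|\bx\|\}.
\]

A Borel subset of a Euclidean space is called \textbf{tame} if it meets every line in a
union of $O(1)$ intervals, which may be points. This property is preserved by affine
isomorphisms. It holds for every set described by $O(1)$ polynomial inequalities of
degree $O(1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on lattices}

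This section contains known facts, with proofs for convenience.
Let $\Lambda$ be a lattice of rank $r\ge2$ with successive minima
$\lambda_1\le\dots\le\lambda_r$. By Minkowski's second theorem,
\begin{equation}\label{eq:Mink}
\lambda_1\cdots\lambda_r\asymp\det\Lambda,
\end{equation}
and $\Lambda$ has a basis $\bv_1,\dots,\bv_r$ with $\|\bv_i\|\ll\lambda_i$;
see \cite[Chapters~V and~VIII]{Cas}. For such a basis, Cramer's rule and Hadamard's
inequality give
\begin{equation}\label{eq:basis}
|t_i|\lambda_i\ll\|t_1\bv_1+\dots+t_r\bv_r\|\qquad(t_1,\dots,t_r\in\R).
\end{equation}
The next lemma is a form of Davenport's principle \cite{Dav};
compare \cite[Lemma~2]{Sch}.

\begin{lemma}\label{lem:count}
Let $K$ be a tame subset of the real span of $\Lambda$, contained in some ball of
radius $R$. Then
\[
\#(\Lambda\cap K)=\frac{\vol K}{\det\Lambda}
+O\Biggl(\sum_{j=0}^{r-1}\frac{R^j}{\lambda_1\cdots\lambda_j}\Biggr).
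\]
\end{lemma}

\begin{proof}
In the coordinates $t_i$, the set $K$ lies in a box with sides $O(R/\lambda_i)$, by
\eqref{eq:basis}. Sum its indicator function over $\Z^r$, and replace the $r$ sums by
integrals one at a time. By tameness, the $i$-th replacement costs $O(1)$ for each value
of the other variables. Its total cost is therefore
$\ll\prod_{j\ne i}(1+R/\lambda_j)\le\prod_{j<r}(1+R/\lambda_j)$.
Now expand the product.
\end{proof}

When $R\ge\lambda_2$, the terms $j=0,1$ are at most $R^2/(\lambda_1\lambda_2)$. Thus
\begin{equation}\label{eq:upper}
\#(\Lambda\cap\cB(R))\ll\sum_{j=2}^{r}\frac{R^j}{\lambda_1\cdots\lambda_j}
\qquad(R\ge\lambda_2).
\end{equation}
When $R<\lambda_2$, the ball $\cB(R)$ contains at most two primitive vectors of $\Lambda$.

For primitive $\by\in\Z^k$, put $\Lambda_\by\coloneqq\Z^k\cap\by^\perp$.
If $\bw\in\Z^k$ satisfies $\langle\by,\bw\rangle=1$, then $\Z^k=\Lambda_\by\oplus\Z\bw$
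and $\bw$ has distance $1/\|\by\|$ from $\by^\perp$. Hence $\det\Lambda_\by=\|\by\|$.
For primitive $\bx\in\Z^{n+1}$ the vector $\nu(\bx)$ is also primitive, and we set
\[
\lambda(\bx)\coloneqq\lambda_n(\Lambda_\bx)\ge1 .
\]
The following is the argument of \cite[Lemma~3.15]{BLS}; see also
\cite[Lemma~2.4]{Zan} and \cite[Lemma~2.1]{BZ}.

\begin{lemma}\label{lem:lambda}
Let $\bx\in\Z^{n+1}$ be primitive.
\begin{enumerate}
\item We have $\lambda_{N-1}(\Lambda_{\nu(\bx)})\le\lambda(\bx)\ll\|\bx\|$.
\item There is $\bw\in\Z^{n+1}$ whose orthogonal projection $\bw'$ to $\bx^\perp$
satisfies $0<\|\bw'\|\ll1/\lambda(\bx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $n$ independent integral linear forms of norm at most $\lambda(\bx)$
vanishing at $\bx$. Over $\R$ they generate the ideal of the point $[\bx]$. So their
products with the monomials of degree $d-1$ span $\nu(\bx)^\perp$, and these products
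also have norm at most $\lambda(\bx)$. The second bound follows from \eqref{eq:Mink},
since all minima of $\Lambda_\bx$ are at least $1$.

(ii) Take a basis $\bv_1,\dots,\bv_n$ of $\Lambda_\bx$ satisfying \eqref{eq:basis}.
It extends to a basis of $\Z^{n+1}$, so some $\bw\in\Z^{n+1}$ has
$\langle\bw,\bv_n\rangle=1$ and $\langle\bw,\bv_i\rangle=0$ for $i<n$.
Then $\bw'=\sum t_i\bv_i$ is nonzero, and
$\|\bw'\|^2=\langle\bw,\bw'\rangle=t_n\ll\|\bw'\|/\lambda(\bx)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lattice attached to the local conditions}

For $m\mid q$, put
\[
\Gamma_m\coloneqq\{\bx\in\Z^{n+1}\mid\bx\wedge\bc\equiv0\ (\mathrm{mod}\ m)\}.
\]
For each $p\mid m$ some coordinate of $\bc$ is prime to $p$. Hence
$\Gamma_m=\Z\bc+m\Z^{n+1}$, and this lattice has index $m^n$ in $\Z^{n+1}$.
By the definition of $d_p$, a primitive $\bx\in\Z^{n+1}$ satisfies $[\bx]\in D_p$ for all
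$p\le\infty$ exactly when $\bx\in\Gamma_q\cap\cC$. Let $\Xi(Y)$ be the set of these
primitive vectors with $\|\bx\|\le Y$.

Let $g$ be the linear map that fixes $\bxi_\infty$ and multiplies $\bxi_\infty^\perp$ by
$1/\sigma_\infty$. Then
\begin{equation}\label{eq:g}
\|\bx\|\le\|g\bx\|\le\|\bx\|/\sigma_\infty\quad(\bx\in\R^{n+1}),
\qquad
\|g\bx\|\le2\|\bx\|\quad(\bx\in\cC).
\end{equation}
We define
\[
L_m\coloneqq g\Gamma_m,\qquad L\coloneqq L_q,\qquad
\Phi(R)\coloneqq\frac{R^2}{\q}\Bigl(1+\frac R\q\Bigr)^{n-1}.
\]

\begin{lemma}\label{lem:L}
Let $R\ge1$.
\begin{enumerate}
\item If $m\mid q$, $\m\coloneqq m/\sigma_\infty$ and $K\subset\cB(R)$ is tame, then
\[
\#(L_m\cap K)=\m^{-n}\vol K+O(R+\m^{1-n}R^n).
\]
\item The ball $\cB(R)$ contains $O(1+\Phi(R))$ primitive vectors of $L$.
If $R\ge\lambda_2(L)$, it contains $O(\Phi(R))$ vectors of $L$ in all.
\end{enumerate}
\end{lemma}

\begin{proof}
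We have $\det L_m=\m^n$. Since $m\Z^{n+1}\subset\Gamma_m$, \eqref{eq:g} shows that every
minimum of $L_m$ is at most $\m$. By \eqref{eq:Mink},
\[
\lambda_1(L_m)\cdots\lambda_j(L_m)\gg\m^{n-(n+1-j)}=\m^{j-1}\qquad(1\le j\le n+1).
\]
Insert this in Lemma~\ref{lem:count} for (i), and in \eqref{eq:upper} for (ii).
\end{proof}

The map $g$ sends $\Xi(Y)$ to primitive vectors of $L$ in $\cB(2Y)$. So (ii) gives
\begin{equation}\label{eq:Xi}
\#\Xi(Y)\ll Y\quad(1\le Y\le\q),\qquad
\#\Xi(Y)\ll\q^{-n}Y^{n+1}\quad(Y\ge\q).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A sum of reciprocals}\label{sec:sum}

\begin{lemma}\label{lem:sum}
For $X\ge1$ we have
\[
\sum_{\bx\in\Xi(X)}\frac1{\|\nu(\bx)\|}
=\frac{\varphi(q)\,\mathfrak W}{J_{n+1}(q)\zeta(n+1)}X^{n+1-d}
+O\bigl((1+\q^{1-n}X^{n-d})(\log2X)^2\bigr).
\]
\end{lemma}

\begin{proof}
Comparing Euler products, we find
\[
\kappa\coloneqq\sum_{k\ge1}\frac{\mu(k)(k,q)^n}{k^{n+1}q^n}
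=\frac{\varphi(q)}{J_{n+1}(q)\zeta(n+1)}.
\]
Consider the tame sets
$K_t\coloneqq\{\bx\in\cC\mid0<\|\bx\|\le X,\ \|\nu(\bx)\|\le t^d\}$.
For $t\ge1$, both $K_t$ and $gK_t$ lie in a ball $\cB(R)$ with $1\le R\ll\min(t,X)$.
For $\by\in\Z^{n+1}$, the condition $k\by\in\Gamma_q$ means that
$\by\in\Gamma_{q/(k,q)}$. M\"obius inversion and Lemma~\ref{lem:L}(i) thus give
\begin{align*}
\#(\Xi(X)\cap K_t)
&=\sum_{k\le R}\mu(k)\,\#(L_{q/(k,q)}\cap k^{-1}gK_t)\\
&=\sum_{k\le R}\biggl(\frac{\mu(k)(k,q)^n}{k^{n+1}q^n}\vol K_t
+O\biggl(\frac Rk+\frac{(k,q)^{n-1}R^n}{k^n\q^{n-1}}\biggr)\biggr)\\
&=\kappa\vol K_t+O\bigl((t+\q^{1-n}\min(t,X)^n)\log2X\bigr).
\end{align*}
Here we used $(k,q)\le k$ in the error term, and completed the series at a cost
$\ll R^{n+1}\sum_{k>R}k^{-n-1}\ll R$. For $t<1$ the left side is zero and
$\kappa\vol K_t\ll t^{n+1}$.

Now multiply by $d/t^{d+1}$ and integrate over $t>0$. The left side becomes the sum in
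the lemma, and $\vol K_t$ becomes
$\int_{\cC\cap\cB(X)}\|\nu(\bx)\|^{-1}\mathrm d\bx=\mathfrak WX^{n+1-d}$.
Since $2\le d\le n$, the errors integrate to the stated bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The key lemma}

We now show that $\lambda(\bx)$ is rarely large on the ball.

\begin{lemma}\label{lem:key}
For $Y\ge\q$ and $M\ge1$ we have
\[
\#\{\bx\in\Xi(Y)\mid\lambda(\bx)\ge M\}
\ll\frac{Y^{n+1}}{\q^n}\biggl(\frac{Y}{M^n}+\frac{\q^{n-1}}{M^{n-1}}\biggr)(\log2Y)^2 .
\]
\end{lemma}

\begin{proof}
Put $\Delta\coloneqq Y/M$. By Lemma~\ref{lem:lambda}(i) we may assume $\Delta\gg1$.
Let $\bx$ belong to the set, and take $\bw$ as in Lemma~\ref{lem:lambda}(ii).
The vectors $g\bx$ and $qg\bw$ of $L$ span a plane. Let $\Pi$ be its intersection
with $L$. By \eqref{eq:g},
\[
\det\Pi\le\|g\bx\wedge qg\bw\|=\|g\bx\wedge qg\bw'\|\le2Y\q\|\bw'\|\ll\q\Delta .
\]
Choose powers of two $s,t$ with $s\le\lambda_1(\Pi)<2s$ and $t\le\lambda_2(\Pi)<2t$. Then
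\begin{equation}\label{eq:st}
1\le s\le t,\qquad st\ll\q\Delta\le Y^2,\qquad\lambda_2(L)<2t .
\end{equation}
There are $O((\log2Y)^2)$ such pairs $(s,t)$. Fix one of them.

We first count the lattices $\Pi$. Let $\bu,\bv\in\Pi$ be independent vectors
attaining the two minima. Each pair $(\bu,\bv+k\bu)$ with $0\le k\le t/s$, $k\in\Z$,
determines $\Pi$. It consists of a primitive vector of $L$ in $\cB(2s)$ and a vector of
$L$ in $\cB(4t)$. By Lemma~\ref{lem:L}(ii), the number of $\Pi$ is therefore
$\ll(1+\Phi(s))\Phi(t)s/t$.

The vector $g\bx$ is primitive in $\Pi$ and lies in $\cB(2Y)$. By \eqref{eq:upper} and
\eqref{eq:st}, each $\Pi$ has $\ll1+Y^2/(st)\ll Y^2/(st)$ such vectors.
As $t/\q\ll\Delta/s$, the number of $\bx$ belonging to $(s,t)$ is
\[
\ll Y^2(1+\Phi(s))\frac{\Phi(t)}{t^2}\ll\frac{Y^2}{\q}\,\Theta,
\qquad\text{where}\quad
\Theta\coloneqq(1+\Phi(s))\Bigl(1+\frac\Delta s\Bigr)^{n-1}.
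\]
Recall that $s^2\ll\q\Delta$. If $s\le\q$, then
$1+\Phi(s)\ll1+s^2/\q\ll\min(\Delta,s)$, and so
$\Theta\ll\Delta+s(\Delta/s)^{n-1}\ll\Delta^{n-1}$.
If $s>\q$, then $s\ll\Delta$, and so
$\Theta\ll\q^{-n}s^2\Delta^{n-1}\ll\q^{1-n}\Delta^n$.
Each pair $(s,t)$ thus contributes $\ll Y^2(\Delta^n/\q^n+\Delta^{n-1}/\q)$,
which proves the lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r\coloneqq N-1$ and $\cL\coloneqq\log2B$. Note that $X\ge B^{1/n}\ge\q$.
The cone $\cC$ meets the unit sphere in a set of measure $\asymp\sigma_\infty^n$, so
polar coordinates give $\mathfrak W\asymp\sigma_\infty^n$. Hence
\begin{equation}\label{eq:C}
\widetilde C\asymp\q^{-n}\varphi(q)/q\gg\q^{-n}\cL^{-1}.
\end{equation}

Let $\mathcal N(\bx)$ be the number of primitive vectors in
$\Lambda_{\nu(\bx)}\cap\cB(A)$. The sum in the theorem equals
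$\frac14\sum_{\bx\in\Xi(X)}\mathcal N(\bx)$. Write $\lambda_i\ge1$ for the minima of
$\Lambda_{\nu(\bx)}$. By M\"obius inversion and Lemma~\ref{lem:count},
\begin{align*}
\mathcal N(\bx)
&=\sum_{k\le A}\mu(k)\bigl(\#(\Lambda_{\nu(\bx)}\cap\cB(A/k))-1\bigr)\\
&=\frac{V_r}{\zeta(r)}\frac{A^r}{\|\nu(\bx)\|}
+O\Biggl(A\log2A+\sum_{i=1}^{r-2}\frac{A^{r-i}}{\lambda_1\cdots\lambda_{r-i}}\Biggr).
\end{align*}
By \eqref{eq:Mink} and Lemma~\ref{lem:lambda}(i), we have
$\lambda_1\cdots\lambda_{r-i}\gg\max(1,\|\bx\|^d/\lambda(\bx)^i)$.
So for $\bx\in\Xi(X)$ the error is $\ll A^2+A^r\|\bx\|^{-d}\cE(\lambda(\bx))$, where
\[
\cE(M)\coloneqq\sum_{i=1}^{r-2}\frac{\min(M^i,X^d)}{A^i}.
\]
We sum over $\bx$, using Lemma~\ref{lem:sum} for the main term and \eqref{eq:Xi} for the
term $A^2$. Since $r-2\ge\binom{n+2}2-3\ge2n+1$, we obtain
\begin{equation}\label{eq:total}
\frac14\sum_{\bx\in\Xi(X)}\mathcal N(\bx)-\widetilde CA^rB
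\ll\frac{A^rB}{\q^n}\biggl(\frac{\q^n}B+\frac\q X+\frac{X^d}{A^{2n+1}}\biggr)\cL^2+A^rS,
\end{equation}
where $S\coloneqq\sum_{\bx\in\Xi(X)}\|\bx\|^{-d}\cE(\lambda(\bx))$.

It remains to bound $S$. If $\|\bx\|\le\q$, then $\lambda(\bx)\ll\q\le A$ and so
$\cE(\lambda(\bx))\ll1$. By \eqref{eq:Xi} and $d\ge2$, these vectors contribute $O(1)$.
We divide the others into $O(\cL^2)$ classes
\[
Y/2<\|\bx\|\le Y,\qquad M\le\lambda(\bx)<2M,
\]
with $\q\le Y\le X$ and $1\le M\ll X$. By \eqref{eq:Xi} and Lemma~\ref{lem:key}, each
class contributes
\[
\ll\frac{B\cL^2}{\q^n}\sum_{(U,k)}\cE(M)\min\Bigl(1,\frac UM\Bigr)^k,
\]
where $(U,k)$ runs over the two pairs $(X^{1/n},n)$ and $(\q,n-1)$.
If $M\le A$, then $\cE(M)\ll M/A$. If $M>A$, then separating $i\le k$ from $i>k$ gives
$\cE(M)\ll(M/A)^k+X^d/A^{k+1}$. Since $U\le A$, in both cases
\[
\cE(M)\min\Bigl(1,\frac UM\Bigr)^k\ll\frac UA+\frac{U^kX^d}{A^{2k+1}}.
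\]
Therefore
\[
S\ll1+\frac{B\cL^4}{\q^n}\biggl(\frac{X^{1/n}}A+\frac{X^{d+1}}{A^{2n+1}}
+\frac\q A+\frac{\q^{n-1}X^d}{A^{2n-1}}\biggr).
\]
Inserting this in \eqref{eq:total} and using \eqref{eq:C}, we arrive at \eqref{eq:R}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reducible locus and local densities}

We turn to Theorem~\ref{thm:loc}. We shall use the following classical results.
\begin{itemize}
\item \emph{Lang--Weil} \cite[Lemma~1 and Theorem~1]{LW}. An algebraic set of dimension
$k$ and degree $O(1)$, in a space of dimension $O(1)$ over $\F_p$, has $O(p^k)$
rational points. If it is projective and geometrically irreducible, it has
$p^k+O(p^{k-1/2})$.
\item \emph{Hensel.} If $f$ is a polynomial over $\Z_p$, $\bx\in\Z_p^{n+1}$,
$p^v\mid f(\bx)$, and some partial derivative of $f$ at $\bx$ has valuation $l<v/2$,
then $f$ has a zero congruent to $\bx$ modulo $p^{v-l}$.
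\item \emph{Tarski--Seidenberg.} A projection of a semialgebraic set is semialgebraic.
\end{itemize}

Let $I\subset\Z[a_1,\dots,a_N]$ be the ideal of polynomials vanishing on all products of
two complex forms of positive degrees with sum $d$. Let $\cY\subset\mathbb A^N_\Z$ be
its zero scheme. Part (ii) below is Ekedahl's argument \cite{Eke};
see also \cite[Theorem~3.3]{Bha}.

\begin{lemma}\label{lem:red}
The following hold.
\begin{enumerate}
\item We have $\#\cY(\F_p)\ll p^{N-3}$. There is $p_0\ll1$ such that $f_\ba$ has a
nonsingular zero over $\F_p$ whenever $p>p_0$ and $\ba\in\F_p^N\setminus\cY(\F_p)$.
\item For $A\ge2$, only $O(A^{N-1})$ vectors of $\Z^N\cap\cB(A)$ reduce to a point of
$\cY(\F_p)$ for some $p>A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $N_i\coloneqq\binom{n+i}{n}$. Products of forms of degrees $i$ and $d-i$ make up a
set of dimension at most $N_i+N_{d-i}-1$, as a scalar can be moved between the factors.
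By convexity this is largest for $i=1$. So $\cY_\Q$ has codimension at least
$N_d-N_{d-1}-n\ge\binom{n+1}2-n\ge3$. The same holds for all but finitely many fibers
of $\cY$, which gives the first claim. If $\ba\notin\cY(\F_p)$, then $f_\ba$ is nonzero
and absolutely irreducible. Its hypersurface has $p^{n-1}+O(p^{n-3/2})$ points, of
which $O(p^{n-2})$ are singular.

(ii) Choose a nonzero form $F\in I$. After a fixed unimodular change of coordinates,
the coefficient of $a_N^{\deg F}$ in $F$ is nonzero, and we may assume that $A$ exceeds
its absolute value. Since $\dim\cY_\Q<N-1$, the ideal $I$ contains a nonzero
$G(a_1,\dots,a_{N-1})$. There are $O(A^{N-1})$ vectors $\ba$ with $G=0$.
For each of the $O(A^{N-1})$ choices of $a_1,\dots,a_{N-1}$ with $G\ne0$, the integer
$G$ has size $A^{O(1)}$, and so has $O(1)$ prime factors $p>A$. For each such $p$, the
condition $p\mid F(\ba)$ leaves $O(1)$ values $a_N\ll A$.
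\end{proof}

\begin{lemma}\label{lem:real}
The set $W_\infty$ is tame, and $\vol W_\infty\asymp\sigma_\infty$.
\end{lemma}

\begin{proof}
By Tarski--Seidenberg, the triples $(\ba,\bxi_\infty,\sigma_\infty)$ with $\ba\in W_\infty$
form a semialgebraic set depending only on $d,n$. This gives tameness.
If $\ba\in W_\infty$, then $f_\ba$ vanishes at a unit vector within $O(\sigma_\infty)$ of
$\bxi_\infty$. So $\ba$ lies in the slab $|f_\ba(\bxi_\infty)|\ll\sigma_\infty$, and the upper
bound follows.

For the lower bound, take a unit vector $\btau\perp\bxi_\infty$ and put
$\bet\coloneqq(1-\sigma_\infty^2)^{1/2}\bxi_\infty+\sigma_\infty\btau$.
By the intermediate value theorem, $W_\infty$ contains every $\ba\in\cB(1)$ with
$f_\ba(\bxi_\infty)f_\ba(\bet)<0$. These $\ba$ fill a proportion $\theta/\pi$ of $\cB(1)$,
where $\theta$ is the angle between $\nu(\bxi_\infty)$ and $\nu(\bet)$. The form
$\langle\bx,\bet\rangle^{d-1}\langle\bx,\btau\rangle$ has bounded coefficients, vanishes at
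$\bxi_\infty$, and equals $\sigma_\infty$ at $\bet$. Hence $\nu(\bet)$ has distance
$\gg\sigma_\infty$ from $\R\nu(\bxi_\infty)$, and so $\theta\gg\sigma_\infty$.
\end{proof}

For a prime $p$, put $H_p\coloneqq\{\ba\in\Z_p^N\mid f_\ba(\bc)\in p^{e_p}\Z_p\}$.
This subgroup has measure $p^{-e_p}$ and contains $W_p$. We write
$\omega_p\coloneqq p^{e_p}\mu_p(W_p)\le1$.

\begin{lemma}\label{lem:padic}
The following hold.
\begin{enumerate}
\item For each integer $j\ge1$ there are unions $W_p^\pm$ of residue classes modulo
$p^{e_p+2j}$ such that $W_p^-\subset W_p\subset W_p^+\subset H_p$ and
$\mu_p(W_p^+\setminus W_p^-)\le2p^{-e_p-j}$.
\item The set $H_p\setminus W_p$ is covered by $O(p^{N-3})$ cosets of $pH_p$.
\item We have $\omega_p=1+O(p^{-3})$ and $\prod_p\omega_p\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e_p$. Let $\bx\in\Z_p^{n+1}$ be primitive, say with $x_0$ a unit. The linear map
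$\ba\mapsto(f_\ba,\partial_1f_\ba,\dots,\partial_nf_\ba)(\bx)$ is onto $\Z_p^{n+1}$, because on
the monomials $x_0^{d-1}x_i$ its matrix is triangular with units on the diagonal.
Hence, for $m\ge j\ge1$, the conditions
\begin{equation}\label{eq:sing}
f_\ba(\bx)\equiv0\ (\mathrm{mod}\ p^m),\qquad\nabla f_\ba(\bx)\equiv0\ (\mathrm{mod}\ p^j)
\end{equation}
define a subgroup of $\Z_p^N$ of measure at most $p^{-m-nj}$.

(i) Take $m=\max(e,j)$. Let $\Sigma$ be the union of these subgroups over $[\bx]\in D_p$.
Each depends only on the image of $[\bx]$ in $\PP^n(\Z/p^m\Z)$, for which there are at
most $2p^{n(m-e)}$ possibilities. Thus
\[
\mu_p(\Sigma)\le2p^{-\max(e,j)-n\min(e,j)}\le2p^{-e-j}.
\]
Put $W_p^+\coloneqq W_p+p^{e+2j}\Z_p^N$ and $W_p^-\coloneqq W_p^+\setminus\Sigma$.
If $\ba\in W_p^-$, then some primitive $\bx$ with $[\bx]\in D_p$ has
$p^{e+2j}\mid f_\ba(\bx)$ and $\nabla f_\ba(\bx)\not\equiv0\pmod{p^j}$.
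Hensel's lemma gives $\ba\in W_p$.

(ii) If $e=0$, use Lemma~\ref{lem:red}(i) and Hensel's lemma, the claim being trivial
for $p\le p_0$. If $e\ge1$, Hensel's lemma shows that every $\ba\in H_p\setminus W_p$
satisfies \eqref{eq:sing} with $\bx=\bc$, $m=e$, $j=1$. This subgroup contains $pH_p$ and
has index at least $p^n$ in $H_p$, so it consists of at most $p^{N-n}$ cosets of $pH_p$.

(iii) The first claim follows from (ii). We have just seen that $\omega_p\ge1-p^{-n}$ if
$e\ge1$. If $e=0$, shrinking $D_p$ to radius $1/p$ gives $\omega_p\ge(1-p^{-n})/p$.
These bounds control the small primes, and the second claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic formula for the locally soluble hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Put $T\coloneqq A/\q$ and $K\coloneqq AW_\infty$. Let $\Lambda$ be the lattice of all
$\ba\in\Z^N$ with $q\mid f_\ba(\bc)$, which has determinant $q$.
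Then $2\,\#\V^{\loc}_{d,n}(A;\xi,\sigma)$ is the number of $\ba\in\Lambda\cap K$ that lie in
$W_p$ for every prime $p$. (Such vectors are automatically primitive.)
By Lemmas~\ref{lem:real} and~\ref{lem:padic}(iii),
\begin{equation}\label{eq:mainterm}
\frac{V_N\prod_{p\le\infty}\rho_p}{\zeta(N)}A^N=\frac{\vol K}{q}\prod_p\omega_p
\asymp\frac{A^N}{\q}.
\end{equation}
Lemma~\ref{lem:count} gives $\#(\Lambda\cap K)\ll A^N/\q+A^{N-1}\ll A^N/\q$.
So we may assume that $T$ is large in terms of $d,n$.

Let $P\coloneqq\delta\log T$ with a small absolute constant $\delta>0$.
For $p\le P$ choose $j_p$ with $P^3\le p^{j_p}<P^4$, and put
$Q\coloneqq\prod_{p\le P}p^{2j_p}$. By Chebyshev's bound, $Q\le P^{8\pi(P)}\le T^{1/2}$ if
$\delta$ is small enough. We may assume $p_0<P\le A$.

We first impose the conditions at the primes $p\le P$. By Lemma~\ref{lem:count}, every
residue class of $\Z^N$ modulo $qQ$ has $(qQ)^{-N}(1+O(Q/T))\vol K$ points in $K$.
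Take $W_p^\pm$ from Lemma~\ref{lem:padic}(i) with $j=j_p$. The proportion of the classes
that lie in $\Lambda$ and in $W_p^\pm$ for all $p\le P$ is
\[
\frac1q\prod_{p\le P}\bigl(\omega_p+O(P^{-3})\bigr)
=\frac1q\Bigl(\prod_p\omega_p+O(P^{-2})\Bigr),
\]
by the Chinese remainder theorem and Lemma~\ref{lem:padic}(iii). So the number of
$\ba\in\Lambda\cap K$ lying in $W_p$ for all $p\le P$ is the quantity \eqref{eq:mainterm}
times $1+O(P^{-2}+T^{-1/2})$.

We now discard the $\ba\in\Lambda\cap K$ that lie outside $W_p$ for some $p>P$.
As $\Lambda\cap pH_p=p\Lambda$, Lemma~\ref{lem:padic}(ii) puts those belonging to a given
$p$ in $O(p^{N-3})$ cosets of $p\Lambda$. All minima of $p\Lambda$ are at least $p$.
By Lemma~\ref{lem:count}, applied to translates of $K$, the primes $P<p\le A$ remove
\[
\ll\sum_{P<p\le A}p^{N-3}\biggl(\frac{A^N}{\q p^N}+\frac{A^{N-1}}{p^{N-1}}\biggr)
\ll\frac{A^N}{\q}\bigl(P^{-2}+T^{-1}\bigr)
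\]
vectors. A prime $p>A$ does not divide $q$, so it removes only vectors that reduce
into $\cY(\F_p)$. By Lemma~\ref{lem:red}(ii), all these primes together remove
$\ll A^{N-1}=A^N/(\q T)$ vectors. The total relative error is
$\ll P^{-2}+T^{-1/2}\ll(\log T)^{-2}$.
\end{proof}

\end{document}
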